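\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}{Corollary}
\renewcommand{\thelettercorollary}{\Alph{lettercorollary}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\renewcommand{\Re}{\operatorname{Re}}

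\begin{document}

\title[Fluctuations in the first moment]{Fluctuations in the first moment of quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R(x)$ be the remainder in the asymptotic formula for the sum of $L(\frac12,\chi_{8d})$ over odd squarefree $d\le x$. A conjecture going back to Goldfeld and Hoffstein (1985) predicts that $R(x)=O(x^{1/4+\eps})$. We prove unconditionally that the exponent $1/4$ cannot be lowered and that $x^\eps$ cannot be replaced by any power of $\log x$, even after smooth secondary terms are removed. More precisely, the mean square of $R$ on $[X,2X]$ is $\gg X^{1/2}(\log X)^4$, and for every $c<1/\sqrt2$ and all large $X$ the function $R$ both rises and falls by at least $X^{1/4}\exp(c\sqrt{\log X}/\log\log X)$ across short subintervals of $[X,2X]$. The proof computes the Fourier coefficients of $R$ in the variable $\sqrt{x/2}$ at rational frequencies and assembles them into a partial Euler product on the critical line.
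\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be an odd positive integer and let $\chi_{8d}$ be the Kronecker symbol $\leg{8d}{\cdot}$. When $d$ is squarefree, this is a primitive even character of conductor $8d$. We write $\sum^\flat$ for a sum over odd squarefree positive integers. The mean value of the central values of quadratic $L$-functions was determined by Jutila \cite{Jutila}. For the family $\chi_{8d}$ and a smooth weight, one has the following result.

\begin{theorem}[Young \cite{Young}]\label{young}
There are constants $c_1>0$ and $c_0$ such that, for every fixed smooth $\Phi$ of compact support in $(0,\infty)$,
\[
\sumflat_d L(\half,\chi_{8d})\Phi(d/X)=\int_0^\infty \Phi(x/X)(c_1\log x+c_0)\,dx+O(X^{1/2+\eps}).
\]
\end{theorem}

Our subject is the remainder for the sharp cutoff,
\[
R(x)=\sumflat_{d\le x}L(\half,\chi_{8d})-\int_0^x(c_1\log u+c_0)\,du .
\]
Summing over fundamental discriminants, Jutila bounded the corresponding remainder by $O(x^{3/4+\eps})$. Goldfeld and Hoffstein \cite{GH} improved this to $O(x^{19/32+\eps})$ by viewing the central values as Fourier coefficients of an Eisenstein series of half-integral weight, and they predicted the true exponent. For our family the prediction reads as follows.

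\begin{conjecture}[Goldfeld and Hoffstein \cite{GH}]\label{conj}
For every $\eps>0$ we have $R(x)=O(x^{1/4+\eps})$.
\end{conjecture}

Numerical work on this question is due to Alderson and Rubinstein \cite{AR}. Over function fields, Florea \cite{Florea} obtained an error term of the conjectured strength after extracting a secondary term of size about $x^{1/3}$, so Conjecture \ref{conj} may need a smooth correction. Apart from this, it predicts far more than square-root cancellation among the central values. This raises the question of whether the exponent $1/4$ is the right one, and if so, whether $x^{\eps}$ stands for a power of $\log x$, as it is expected to in the divisor and circle problems.

\subsection{Main results}
We show that no exponent below $1/4$ is admissible and that no power of $\log x$ suffices. Both facts come from an asymptotic formula for twisted sums of central values, for which we need some notation. For an odd prime $p$ and an integer $e\ge0$, put
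\[
b_p(e)=1+e(1-p^{-1/2}),\qquad
b_p^*(e)=(1-p^{-1/2})\bigl((e+1)(1-p^{-1})+p^{-1/2}\bigr),
\]
and put $b_p(e)=b_p^*(e)=0$ for $e<0$. For $v\in\Z$ let
\[
A_p(v)=b_p(v)-\frac{b_p(v+1)+b_p^*(v+1)}{p^2}.
\]
Let $A_2(v)=v+\sqrt2-1$ for $v\ge0$ and $A_2(v)=0$ for $v<0$. For rational $\alpha>0$ define
\begin{equation}\label{defA}
A(\alpha)=\frac{\sqrt2-1}{2}\,\zeta(\half)\prod_p A_p(v_p(\alpha)).
\end{equation}

\begin{lettertheorem}[Theorem \ref{twist}]\label{A}
Let $W$ be a fixed smooth function supported in $[1,2]$, and let $T\ge2$. Uniformly for rational $\alpha\in(0,1]$ with denominator at most $T^{1/4}$,
\[
\sumflat_d L(\half,\chi_{8d})\,W\Bigl(\frac{\sqrt{d/2}}{T}\Bigr)e\bigl(\alpha\sqrt{d/2}\bigr)
=\frac{A(\alpha)}{\sqrt\alpha}\int_0^\infty W(t/T)\,t^{1/2}\,dt+O(T^{23/16+\eps}).
\]
\end{lettertheorem}

Our main application concerns short intervals.

\begin{lettertheorem}[Theorem \ref{short}]\label{B}
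Let $0<c<1/\sqrt2$. For every sufficiently large $X$ and each choice of sign, there are $X\le x<x'\le 2X$ with $x'-x\le X^{17/32}$ such that
\[
\pm\bigl(R(x')-R(x)\bigr)\ge X^{1/4}\exp\Bigl(c\,\frac{\sqrt{\log X}}{\log\log X}\Bigr).
\]
\end{lettertheorem}

Here is an outline of the argument. Theorem \ref{A} says that $t^{-1/2}R(2t^2)$ contains a wave of frequency $\alpha$ whose amplitude is proportional to $A(\alpha)\alpha^{-3/2}$. For $\alpha=1/k$ with $k$ odd and squarefree, this amplitude is roughly $\prod_{p\mid k}(-2/\sqrt p)$. These slow waves are created by the restriction to squarefree $d$. If $Q$ is a product of primes, the waves with $k\mid Q$ have the common period $Q$, and so they interfere coherently. Weighting them by $k^{i\vartheta}$ produces essentially the partial Euler product $\prod_{p\mid Q}(1-2p^{-1/2+i\vartheta})$, which is large for a suitable small $\vartheta$. The power saving in Theorem \ref{A} lets us take $Q$ as large as a power of $X$.

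To allow for secondary terms, we call a continuously differentiable function $M\colon[1,\infty)\to\R$ a \emph{smooth correction} if $M'(x)\ll x^{-1/3}$. Examples are $M=0$ and any finite linear combination of functions $x^\beta(\log x)^j$ with $\beta<2/3$.

\begin{lettercorollary}[Corollary \ref{omega}]\label{corA}
Let $M$ be a smooth correction and let $0<c<1/\sqrt2$. For all sufficiently large $X$,
\[
\sup_{X\le x\le 2X}|R(x)-M(x)|\ge X^{1/4}\exp\Bigl(c\,\frac{\sqrt{\log X}}{\log\log X}\Bigr).
\]
\end{lettercorollary}

The exponent $1/4$ cannot be lowered on average either.

\begin{lettercorollary}[Corollary \ref{meansquare}]\label{corB}
Let $M$ be a smooth correction. For all sufficiently large $X$,
\[
\frac1X\int_X^{2X}|R(x)-M(x)|^2\,dx\gg X^{1/2}(\log X)^4 .
\]
\end{lettercorollary}

All of these results are unconditional. They settle the lower-bound side of the problem for the family $\chi_{8d}$. We prove nothing towards the upper bound in Conjecture \ref{conj}, and we do not claim that the constant $1/\sqrt2$ is optimal.

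\subsection{Comparison with earlier work}
We are not aware of an earlier omega theorem for the first moment that survives the removal of secondary terms. For a Dirichlet series with a functional equation, it is classical to obtain omega results by twisting the coefficients by $e(\alpha\sqrt n)$; see Hardy \cite{Hardy}, and Kaczorowski and Perelli \cite{KP} for the general theory. The strongest results of this kind gain a power of $\log x$ \cite{SoundOmega,Lamzouri,RSV}. They do not apply here, because restricting to squarefree $d$ destroys the functional equation.

Detecting squarefree $d$ by the M\"obius function and then applying Poisson summation is the approach of Soundararajan \cite{Sound}. The summation formula of Section \ref{sec2} is a form of the functional equations of the double Dirichlet series studied in \cite{GH,DGH,Blomer}. We derive it from the start, since we need its exact dependence on the sieving modulus. The main difficulty in Theorem \ref{A} is that the sieve cannot be truncated early, as the main term has size only $X^{3/4}$ when $d\asymp X$. We treat the small moduli by the summation formula and the large ones by a bilinear estimate.

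Averaging over multiples of a product of small primes to force irregularities is an idea of Maier \cite{Maier}; Montgomery \cite{Montgomery} used a similar average for the mean of Euler's function. Measuring such irregularities by an Euler product at a small imaginary shift follows Granville and Soundararajan \cite{GS}. Here these ideas are applied to the variable $\sqrt{d/2}$ rather than to $d$.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $v_p$ for the $p$-adic valuation, and $\tau$ for the divisor function. For odd $n\ge1$, the symbol $\leg mn$ is the Jacobi symbol, and $\epsilon_n$ is $1$ or $i$ according as $n\equiv1$ or $3\pmod 4$. Complex powers take their principal values. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\eps$ and on the fixed data $W$, $M$ and $c$.

\section{A summation formula for the central values}\label{sec2}

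For $m\in\Z$ and odd $n\ge1$ define
\[
H(m,n)=\sum_{f^2\mid(m,n)}f\leg{m/f^2}{n/f^2}.
\]
Unlike the Jacobi symbol, this function is an eigenfunction of the finite Fourier transform for every odd modulus.

\begin{lemma}\label{H}
Let $n$ be odd and positive.
\begin{enumerate}
\item[(i)] The function $H(m,n)$ is multiplicative in $n$, has period $n$ in $m$, and satisfies $|H(m,n)|\le(m,n)^{1/2}$. If $(u,n)=1$, then $H(um,n)=\leg un H(m,n)$.
\item[(ii)] If $m$ is odd and positive, then $\epsilon_m\epsilon_nH(m,n)=\epsilon_{mn}H(n,m)$.
\item[(iii)] For every $k\in\Z$, we have $\sum_{m\bmod n}H(m,n)e(km/n)=\epsilon_n\sqrt n\,H(k,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate; for the inequality, note that only $f^2=(m,n)$ can contribute. Part (ii) is quadratic reciprocity, since odd squares are $1$ modulo $4$. By (i), (ii) and the Chinese remainder theorem, it suffices to prove (iii) for prime powers.

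If $n=p^{2\gamma+1}$, then $H(m,n)=\sum_{j=0}^\gamma h_j(m)$, where $h_j(m)=p^j\,1_{p^{2j}\mid m}\leg{m/p^{2j}}{p}$. The evaluation of the quadratic Gauss sum gives
\[
\sum_{m\bmod n}h_j(m)e(km/n)=\epsilon_p\sqrt n\,h_{\gamma-j}(k).
\]
If $n=p^{2\gamma}$, then
\[
H(m,n)=\sum_{j=0}^{\gamma}p^j\,1_{p^{2j}\mid m}-\sum_{j=0}^{\gamma-1}p^j\,1_{p^{2j+1}\mid m}.
\]
The transform of $1_{p^l\mid m}$ is $p^{2\gamma-l}\,1_{p^{2\gamma-l}\mid k}$. So the transform reverses the order of the terms in each of the two sums and multiplies them by $p^\gamma$.
\end{proof}

By periodicity, $H(\eta,n)$ makes sense for every rational $\eta$ whose denominator is coprime to $n$. For the rest of this section, $a$ is odd, positive and squarefree. For non-zero $\eta\in\frac1{8a}\Z$ and $\Re s>1$, put
\[
\cL_a(s,\eta)=\sum_{(n,2a)=1}\frac{H(\eta,n)}{n^s}.
\]
This is unchanged when $\eta$ is replaced by the integer $(4a)^2\eta$. For integral $\eta$ we have
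\begin{equation}\label{Lf}
\cL_a(s,\eta)=\sum_{\substack{f^2\mid\eta\\(f,2a)=1}}f^{1-2s}\sum_{(n,2a)=1}\leg{\eta/f^2}{n}n^{-s}.
\end{equation}
Each inner sum is the $L$-function of the primitive character attached to $\mathbb Q(\sqrt\eta)$, with the Euler factors at some primes dividing $2a\eta$ removed. (The $L$-function is $\zeta(s)$ when $\eta$ is a square.) Hence $(s-1)\cL_a(s,\eta)$ is entire. For fixed $a$ it is $\ll(1+|\eta|)^{O(1)}$, locally uniformly in $s$.

\begin{lemma}\label{sieve}
If $F$ has compact support in $(0,\infty)$, then
\[
\sumflat_dL(\half,\chi_{8d})F(d)=\sumflat_{r}\mu(r)\sum_{a\mid r}\ \sum_{m\text{ odd}}\cL_a(\half,2m)F(r^2m).
\]
\end{lemma}

\begin{proof}
For odd $m\geq 1$, formula \eqref{Lf} gives
\begin{equation}\label{Lcentral}
\cL_a(\half,2m)=\sum_{\substack{f^2\mid m\\(f,a)=1}}L(\half,\chi_{8a^2m/f^2}).
\end{equation}
By M\"obius inversion,
\[
L(\half,\chi_{8a^2m})=\sum_{\substack{b^2\mid m\\(b,a)=1}}\mu(b)\cL_a(\half,2m/b^2).
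\]
Now write $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$, insert this identity, and put $r=ab$.
\end{proof}

Let $\cU_a$ be the set of non-zero integers all of whose prime factors divide $2a$. For $u\in\cU_a$, the function
\[
U_{a,u}(x)=\epsilon_x\leg ux1_{(x,2a)=1}\qquad(x\ge1)
\]
has period $8a$. It is unchanged when $x$ is multiplied by the square of a unit modulo $8a$. For $\lambda\in\frac1{8a}\Z$ put
\[
G_a(u,\lambda)=\frac1{8a}\sum_{x\bmod 8a}U_{a,u}(x)e(\lambda x).
\]

\begin{lemma}\label{fourier}
Let $k=u\kappa$, where $u\in\cU_a$, $\kappa\ge1$ and $(\kappa,2a)=1$. The function $g_k(n)=\epsilon_nH(k,n)1_{(n,2a)=1}$ has period $8a\kappa$, and for $\lambda\in\frac1{8a}\Z$,
\[
\frac1{8a\kappa}\sum_{n\bmod 8a\kappa}g_k(n)e(\lambda n/\kappa)=\kappa^{-1/2}G_a(u,\lambda)H(u\lambda,\kappa).
\]
\end{lemma}

\begin{proof}
By parts (i) and (ii) of Lemma \ref{H},
\[
g_k(n)=\leg u\kappa\overline{\epsilon_\kappa}\,U_{a,u}(n\kappa)H(n,\kappa).
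\]
Write $n=\kappa x+8ay$, with $x$ taken modulo $8a$ and $y$ modulo $\kappa$. Then $U_{a,u}(n\kappa)=U_{a,u}(x)$, $H(n,\kappa)=\leg{8a}\kappa H(y,\kappa)$, and $e(\lambda n/\kappa)=e(\lambda x)e(8a\lambda y/\kappa)$. The average over $x$ is $G_a(u,\lambda)$. By Lemma \ref{H}(iii), the average over $y$ is
\[
\leg{8a}\kappa\epsilon_\kappa\kappa^{-1/2}H(8a\lambda,\kappa)=\epsilon_\kappa\kappa^{-1/2}H(\lambda,\kappa).\qedhere
\]
\end{proof}

\begin{lemma}\label{bound}
Let $\eta\in\frac1{8a}\Z$ be non-zero. Then
\[
\sum_{\substack{u\in\cU_a,\ \lambda\in\frac1{8a}\Z\\u\lambda=\eta}}\bigl|G_a(u,\lambda)\cL_a(\half,\eta)\bigr|\ll|\eta|^{1/4}\bigl(a(1+|\eta|)\bigr)^\eps .
\]
\end{lemma}

\begin{proof}
Since $u$ divides $8a\eta$, there are at most $2\tau(8a|\eta|)$ terms. Let $j$ be the odd part of the denominator of $\eta$. The field $\mathbb Q(\sqrt\eta)$ has conductor at most $64j^2|\eta|$, so \eqref{Lf} and the convexity bound give
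\[
\cL_a(\half,\eta)\ll(j^2|\eta|)^{1/4}\bigl(a(1+|\eta|)\bigr)^\eps .
\]
The identity
\begin{equation}\label{epsilon}
\epsilon_x=\frac{1+i}2+\frac{1-i}2\leg{-1}x
\end{equation}
expresses $U_{a,u}$ as a combination of two Dirichlet characters modulo $8a$. For each of them, the normalised sum defining $G_a(u,\lambda)$ factors into local sums of modulus at most $1$. A prime $p\mid j$ divides the denominator of $\lambda$, so its local sum is a normalised Gauss or Ramanujan sum, of modulus at most $p^{-1/2}$. Thus $|G_a(u,\lambda)|\le2j^{-1/2}$.
\end{proof}

For non-zero $u$ and $\lambda$, let $\omega=\omega(u,\lambda)$ be $i$ if both are positive, $-i$ if both are negative, and $1$ otherwise. We denote by $K_0$ the modified Bessel function.

\begin{theorem}\label{voronoi}
There are constants $B_a,B_a'\ll\log 2a$ such that, for every smooth $F$ of compact support in $(0,\infty)$,
\begin{align*}
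\sum_{m\text{ odd}}\cL_a(\half,2m)F(m)={}&\int_0^\infty F(x)(B_a\log x+B_a')\,dx\\
&+\sum_{u\in\cU_a}\sum_{\substack{\lambda\in\frac1{8a}\Z\\ \lambda\ne0}}(-1)^uG_a(u,\lambda)\cL_a(\half,u\lambda)\int_0^\infty F(x)K_0\bigl(2\pi\omega\sqrt{2|u\lambda|x}\bigr)\,dx .
\end{align*}
\end{theorem}

\begin{proof}
We use the following standard consequences of the theory of the Hurwitz zeta function. Let $g$ have period $N$, and let $\widehat g(\xi)$ be the mean value of $g(n)e(\xi n)$ for $\xi\in\frac1N\Z$. Then $\sum_{n\ge1}g(n)n^{-w}$ is meromorphic, and its only possible pole is a simple one at $w=1$ with residue $\widehat g(0)$. It is $O(N^4(1+|w|)^2\max|g|)$ when $-1\le\Re w\le2$ and $|w-1|\ge\frac12$. Finally,
\begin{equation}\label{hurwitz}
\sum_{n\ge1}g(n)n^{-w}=\Gamma(1-w)\sum_{\xi\ne0}\widehat g(\xi)(2\pi i\xi)^{w-1}\qquad(\Re w<0).
\end{equation}

We first work with real $s\ge10$. Let $\widetilde F(w)=\int_0^\infty F(x)x^{w-1}dx$, which is entire and decays rapidly in vertical strips. By Mellin inversion,
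\[
\sum_{m\text{ odd}}\cL_a(s,2m)F(m)=\frac1{2\pi i}\int_{(2)}Z(w)\widetilde F(w)\,dw,\qquad
Z(w)=\sum_{(n,2a)=1}\frac1{n^s}\sum_{m\text{ odd}}\frac{H(2m,n)}{m^w}.
\]
The function $m\mapsto1_{m\text{ odd}}H(2m,n)$ has period $2n$. Writing $m=n+2y$ and using Lemma \ref{H}(iii), we find that its coefficient at $\xi=k/2n$ is $(-1)^k\epsilon_nH(k,n)/(2\sqrt n)$. Note that $H(0,n)$ is $\sqrt n$ if $n$ is a square and $0$ otherwise. Move the contour to $\Re w=-1$. The pole at $w=1$ contributes
\[
P_1(s)=\half\,\zeta(2s)\prod_{p\mid2a}(1-p^{-2s})\cdot\widetilde F(1).
\]
Put $z=s+w-\frac12$. On the new line, \eqref{hurwitz} gives
\begin{equation}\label{firstFE}
Z(w)=\half\,\Gamma(1-w)\sum_{k\ne0}(-1)^k(\pi ik)^{w-1}\sum_{n\ge1}g_k(n)n^{-z}.
\end{equation}

We now move the contour further left, to $\Re z=-1$. The sum over $n$ in \eqref{firstFE} is bounded for $\Re z\ge2$. For $-1\le\Re z\le2$ it is $O_a(|k|^{9/2}(1+|z|)^2)$ away from $z=1$, and there $\Re w\le-15/2$. So the sum over $k$ converges absolutely throughout. By Stirling's formula, $Z(w)$ has polynomial growth in this strip, and the shift is justified.

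By Lemma \ref{fourier} and \eqref{epsilon}, the mean value of $g_k$ is $\frac{1\pm i}4\frac{\varphi(a)}a$ if $\pm k$ is a square, and is $0$ otherwise. Therefore the pole at $z=1$ contributes
\[
P_2(s)=\frac{\varphi(a)}{8a}\,\Gamma(s-\half)\,(2^{2-2s}-1)\,\zeta(2s-1)\,\widetilde F(\tfrac32-s)\sum_\pm(1\pm i)(\pm\pi i)^{1/2-s}.
\]
On the line $\Re z=-1$, write $k=u\kappa$ as in Lemma \ref{fourier} and apply \eqref{hurwitz} to $g_k$, with $\xi=\lambda/\kappa$. The total power of $\kappa$ is $\kappa^{w-1}\kappa^{1-z}\kappa^{-1/2}=\kappa^{-s}$, so the sum over $\kappa$ equals $\cL_a(s,u\lambda)$. All sums converge absolutely, and we obtain
\begin{equation}\label{generals}
\sum_{m\text{ odd}}\cL_a(s,2m)F(m)=P_1(s)+P_2(s)+\sum_{u\in\cU_a}\sum_{\lambda\ne0}(-1)^uG_a(u,\lambda)\cL_a(s,u\lambda)I_s(u,\lambda),
\end{equation}
where
\[
I_s(u,\lambda)=\frac1{4\pi i}\int_{(-C)}\Gamma(1-w)\Gamma(\tfrac32-s-w)(\pi iu)^{w-1}(2\pi i\lambda)^{s+w-3/2}\widetilde F(w)\,dw
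\]
for any sufficiently large $C$.

Since $C$ is arbitrary, the double series in \eqref{generals}, multiplied by $s-1$, converges locally uniformly in $\Re s>\frac14$. The left side is a finite sum. Hence \eqref{generals} holds in this half-plane by analytic continuation. At $s=\frac12$, the functions $P_1$ and $P_2$ have at most simple poles, with residues $\pm\frac{\varphi(a)}{8a}\widetilde F(1)$. The value of their sum there is a combination of $\widetilde F(1)$ and $\widetilde F'(1)$ with coefficients $O(\log2a)$. This gives the first term in the theorem.

Finally, for $C'>0$ and $|\arg y|<\pi$ we have
\[
\frac1{2\pi i}\int_{(C')}\Gamma(v)^2(xy)^{-v}\,dv=2K_0(2\sqrt{xy}).
\]
Integrate against $F(x)$. The rapid decay of $\widetilde F$ then allows us to let $\arg y$ tend to $\pm\pi$. Taking $|y|=2\pi^2|u\lambda|$ and $\arg y=2\arg\omega$ identifies $I_{1/2}(u,\lambda)$ with the stated integral.
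\end{proof}

We shall need the exact coefficient when $u,\lambda>0$ and $u\lambda$ is a square. For rational $N>0$ put
\[
C_a(N)=\sum_{\substack{u\in\cU_a,\ \lambda\in\frac1{8a}\Z\\ u>0,\ u\lambda=N^2/4}}(-1)^uG_a(u,\lambda)\cL_a(\half,u\lambda).
\]

\begin{proposition}\label{squares}
We have $C_a(N)=0$ unless $N$ is an integer. For integral $N$, with $e_p=v_p(N)$,
\[
C_a(N)=e(\tfrac18)\,\frac{\sqrt2-1}4\,\zeta(\half)\,A_2(e_2)\prod_{p\mid a}b_p^*(e_p)\prod_{p\nmid2a}b_p(e_p).
\]
\end{proposition}

\begin{proof}
Since $a$ is odd and squarefree, $N^2/4\in\frac1{8a}\Z$ forces $N\in\Z$. In that case $\cL_a(s,N^2/4)=\cL_a(s,N^2)$, whose Euler factor at $p\nmid2a$ is
\[
\sum_{0\le j<e_p}p^{j(1-2s)}+\frac{p^{e_p(1-2s)}}{1-p^{-s}}.
\]
Consequently
\begin{equation}\label{Lsquare}
\cL_a(\half,N^2/4)=\zeta(\half)\prod_{p\mid2a}(1-p^{-1/2})\prod_{p\nmid2a}b_p(e_p).
\end{equation}

Write $u=2^\nu a_1l^2$, where $a=a_1a_2$ and every prime factor of $l$ divides $a$. Put $\lambda'=a_1\lambda=2^{-\nu-2}N^2/l^2$. The condition $\lambda\in\frac1{8a}\Z$ says that $\lambda'\in\frac1{8a_2}\Z$. As $\lambda'$ has even valuation at every odd prime, this is equivalent to $\lambda'\in\frac18\Z$; in particular $l\mid N$. Now $U_{a,u}$ is the function $g_k$ of Lemma \ref{fourier}, with $a_2$ in place of $a$ and with $k=2^\nu a_1$. That lemma and the Chinese remainder theorem give
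\[
G_a(u,\lambda)=a_1^{-1/2}\,1_{(N/l,a_1)=1}\,G_{a_2}(2^\nu,\lambda')
=a_1^{-1/2}\,1_{(N/l,a_1)=1}\,\frac{\varphi(a_2)}{a_2}\,G_1(2^\nu,\lambda').
\]

Suppose that $\nu$ is even. Then $\lambda'\in\frac18\Z$ requires $\nu\le2e_2$, and $j=4\lambda'$ is the square of an integer. Hence
\[
G_1(2^\nu,\lambda')=\tfrac14(i^j+i^{3j+1})=\tfrac14(1+i)=e(\tfrac18)/\sqrt8 .
\]
Suppose that $\nu$ is odd. For odd $x$ we have $\epsilon_x\leg2x=e((1-x)/8)$, so $G_1(2^\nu,\lambda')$ vanishes unless $8\lambda'\equiv1\pmod4$. This forces $\nu=2e_2+1$. Then $8\lambda'$ is an odd square, and $G_1(2^\nu,\lambda')=e(\frac18)/2$.

The sign $(-1)^u$ is negative only for $\nu=0$. So the sum over $\nu$ contributes $e(\frac18)(e_2-1+\sqrt2)/\sqrt8$. The sum over $a_1$ and $l$ factors over the primes $p\mid a$. The case $p\mid a_2$ allows $0\le v_p(l)\le e_p$ and contributes $(e_p+1)(1-p^{-1})$. The case $p\mid a_1$ forces $v_p(l)=e_p$ and contributes $p^{-1/2}$. Multiplying by \eqref{Lsquare} gives the proposition.
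\end{proof}

\section{Twisted sums of central values}\label{sec3}

In this section $W$ is a fixed smooth function supported in $[1,2]$, and $T$ is large. We let $\alpha\in(0,1]$ be a rational number with denominator $q\le T^{1/4}$, so that $\alpha\ge T^{-1/4}$. Define $F$ and $K$ by
\[
F(2t^2)=W(t/T)e(\alpha t)\quad(t>0),\qquad K=T^{3/8}.
\]
We apply Lemma \ref{sieve} to $F$ and split the sum at $r=K$. For the large moduli we use the bound
\begin{equation}\label{second}
\sum_{\substack{m\le Y\\ m\text{ odd}}}|L(\half,\chi_{8m})|^2\ll Y^{1+\eps}.
\end{equation}
For squarefree $m$ this follows from Jutila's evaluation of the second moment \cite{Jutila}. The general case follows on writing $m=db^2$ with $d$ squarefree, since the missing Euler factors are $O(b^\eps)$.

\begin{lemma}\label{tail}
We have
\[
\sumflat_{r>K}\mu(r)\sum_{a\mid r}\ \sum_{m\text{ odd}}\cL_a(\half,2m)F(r^2m)\ll T^{23/16+\eps}.
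\]
\end{lemma}

\begin{proof}
We use \eqref{Lcentral} together with
\[
L(\half,\chi_{8a^2m})=L(\half,\chi_{8m})\sum_{j\mid a}\mu(j)\chi_{8m}(j)j^{-1/2}.
\]
The sum in the lemma becomes
\[
\sum_{f,j\text{ odd}}\frac{\mu(j)}{\sqrt j}\sum_{m\text{ odd}}L(\half,\chi_{8m})\chi_{8m}(j)\sum_{\substack{r>K\\ j\mid r}}\gamma_{f,j}(r)F(r^2f^2m),
\]
where $\gamma_{f,j}(r)$ does not depend on $m$ and $|\gamma_{f,j}(r)|\le\tau(r)$. Only $f,j,r\ll T$ occur. Fix $f$ and $j$, and restrict $r$ to a range $D<r\le2D$ with $D\ge K$. Then $m\asymp Y:=(T/Df)^2$, and we may assume that $Y\gg1$. There are at most $2D/j$ values of $r$.

Apply the Cauchy--Schwarz inequality in $m$, use \eqref{second}, and extend the remaining sum to all $m\geq1$. On expanding the square we meet the sums
\[
\sum_{m}F(r^2f^2m)\overline{F(r'^2f^2m)}.
\]
For $r=r'$ such a sum is $O(Y)$. For $r\ne r'$ its phase is $\alpha f(r-r')\sqrt{m/2}$, whose second derivative has size $\Lambda/Y^2$, where $\Lambda=\alpha T|r-r'|/D\le T$. The weight has bounded variation. So van der Corput's estimate \cite[Theorem 5.9]{Titchmarsh} bounds the sum by $O(\Lambda^{1/2}+Y\Lambda^{-1/2})$. Summing over $r$ and $r'$ gives
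\[
\sum_m\Bigl|\sum_r\gamma_{f,j}(r)F(r^2f^2m)\Bigr|^2\ll T^\eps\Bigl(\frac{DY}j+\frac{D^2}{j^2}\bigl(T^{1/2}+Y(\alpha T)^{-1/2}\bigr)\Bigr).
\]
The contribution of $f$, $j$ and $D$ is therefore
\[
\ll\frac{T^\eps}{fj}\Bigl(\frac{T^2}{D^{3/2}}+T^{5/4}+\frac{T^{7/4}}{\alpha^{1/4}D}\Bigr)\ll\frac{T^{23/16+\eps}}{fj}.
\]
It remains to sum over $f$, $j$ and the $O(\log T)$ dyadic values of $D$.
\end{proof}

\begin{theorem}\label{twist}
Uniformly for rational $\alpha\in(0,1]$ with denominator at most $T^{1/4}$,
\[
\sumflat_d L(\half,\chi_{8d})\,W\Bigl(\frac{\sqrt{d/2}}{T}\Bigr)e\bigl(\alpha\sqrt{d/2}\bigr)
=\frac{A(\alpha)}{\sqrt\alpha}\int_0^\infty W(t/T)\,t^{1/2}\,dt+O(T^{23/16+\eps}).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{sieve} and \ref{tail}, we need only treat $a\mid r$ with $r\le K$. Apply Theorem \ref{voronoi} to $x\mapsto F(r^2x)$. Since $\alpha T\ge T^{3/4}$, repeated integration by parts shows that the first integral there is $O(T^{-10})$. The integral attached to $(u,\lambda)$ is
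\begin{equation}\label{dual}
\frac4{r^2}\int_0^\infty W(t/T)e(\alpha t)K_0(2\pi\omega\beta t)\,t\,dt,\qquad \beta=\frac{2\sqrt{|\eta|}}r,\quad\eta=u\lambda .
\end{equation}
Here $|\eta|\ge1/(8a)$, so $\beta T\gg T^{7/16}$.

For $|z|\ge1$ and $|\arg z|\le\pi/2$, we have $K_0(z)=(\pi/2z)^{1/2}e^{-z}\phi(z)$, where $\phi(z)=1+O(1/|z|)$ and $\phi^{(j)}(z)\ll_j|z|^{-j}$; see \cite[\S7.23]{Watson}. Thus \eqref{dual} decays exponentially in $\beta T$ when $\omega=1$. When $\omega=\pm i$, integration by parts bounds it by $O_C(T^2(1+T|\alpha\mp\beta|)^{-C})$ for every $C$. By Lemma \ref{bound} we may therefore discard, with total error $O(1)$, all terms other than those with
\[
u,\lambda>0\qquad\text{and}\qquad|\beta-\alpha|\le T^{-1+\eps}.
\]

Consider the remaining terms with $\beta\ne\alpha$. The number $\eta-\alpha^2r^2/4$ is then a non-zero multiple of $1/(8aq^2)$, and it is $O(r^2T^{-1+\eps})$. This forces $r^3q^2\gg T^{1-\eps}$, so that $r\gg T^{1/6-\eps}$. For given $r$ and $a$ there are $O(1+r^3T^{-1+\eps})$ values of $\eta$. For each of them, \eqref{dual} is $O(r^{-2}\alpha^{-1/2}T^{3/2})$, and Lemma \ref{bound} bounds the coefficient by $O((\alpha r)^{1/2}T^\eps)$. These terms contribute in total
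\[
\ll T^{3/2+\eps}\sum_{T^{1/6-\eps}\ll r\le K}r^{-3/2}\Bigl(1+\frac{r^3}T\Bigr)\ll T^{17/12+\eps}+T^{1/2+\eps}K^{5/2}\ll T^{23/16+\eps}.
\]

When $\beta=\alpha$, the integral \eqref{dual} equals
\[
\frac{2e(-\frac18)}{r^2\sqrt\alpha}\int_0^\infty W(t/T)\,t^{1/2}\,dt+O\bigl(r^{-2}\alpha^{-3/2}T^{1/2}\bigr),
\]
and its coefficient is $C_a(\alpha r)$. By Proposition \ref{squares}, this coefficient is $O(r^\eps)$. So the error terms contribute $O(T^{7/8})$, and extending the main term to all $r$ costs $O(\alpha^{-1/2}T^{3/2}K^{-1+\eps})=O(T^{5/4+\eps})$. Finally, Proposition \ref{squares} gives
\[
2e(-\tfrac18)\sumflat_r\frac{\mu(r)}{r^2}\sum_{a\mid r}C_a(\alpha r)=A(\alpha).
\]
Indeed, the sum factors over primes. At an odd prime $p$ with $v=v_p(\alpha)$, the three cases $p\nmid r$, $p\mid r/a$ and $p\mid a$ contribute $b_p(v)$, $-p^{-2}b_p(v+1)$ and $-p^{-2}b_p^*(v+1)$.
\end{proof}

\section{Applications}\label{sec4}

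We now deduce the lower bounds from Theorem \ref{twist}. We first record the size of the local factors. For odd $p$ we have $A_p(v)=0$ when $v\le-2$, and
\begin{equation}\label{minusone}
A_p(-1)=-p^{-2}\bigl(2-2p^{-1}+p^{-3/2}\bigr).
\end{equation}
For $v\ge0$ we have $0<b_p(v+1)+b_p^*(v+1)\le5b_p(v)$, and hence
\begin{equation}\label{nonneg}
0<1-5p^{-2}\le A_p(v)\le v+1 .
\end{equation}

\begin{lemma}\label{euler}
Let $Q$ be the product of the primes in $(y/\log y,\,y]$, and let $\vartheta=\pi/\log y$. As $y\to\infty$,
\[
\Bigl|\sum_{\substack{\alpha\in\frac1Q\Z\\0<\alpha\le1}}\frac{A(\alpha)}{\alpha^{3/2+i\vartheta}}\Bigr|=\exp\Bigl((4+o(1))\frac{\sqrt y}{\log y}\Bigr).
\]
\end{lemma}

\begin{proof}
Without the condition $\alpha\le1$, the sum is absolutely convergent. By \eqref{defA}, it equals the non-zero constant $\frac{\sqrt2-1}2\zeta(\frac12)$ times $\prod_pE_p$, where
\[
E_p=\sum_{v\ge-v_p(Q)}A_p(v)p^{-v(3/2+i\vartheta)}.
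\]
For $p\nmid Q$ we have $E_p=1+O(p^{-3/2})$. For each fixed $p$, the factor $E_p$ tends to the positive number $\sum_{v\ge0}A_p(v)p^{-3v/2}$. Hence $\prod_{p\nmid Q}E_p$ tends to a positive limit.

For $p\mid Q$ we have $p^{i\vartheta}=-1+o(1)$ uniformly. By \eqref{minusone} and \eqref{nonneg},
\[
E_p=1-2p^{-1/2+i\vartheta}+O(p^{-3/2})=1+(2+o(1))p^{-1/2}.
\]
The prime number theorem gives $\sum_{p\mid Q}p^{-1/2}=(2+o(1))\sqrt y/\log y$, so the complete sum has the stated size. The terms with $\alpha>1$ contribute at most
\[
\sum_{\substack{\alpha\in\frac1Q\Z\\ \alpha>0}}|A(\alpha)|\alpha^{-5/4}\ll\prod_{p\mid Q}\bigl(1+O(p^{-3/4})\bigr)=\exp\bigl(O(y^{1/4})\bigr),
\]
which is negligible in comparison.
\end{proof}

For the rest of the paper, put $X=2T^2$. Fix a non-zero smooth function $W$ of compact support in $(1,\sqrt2)$ with $0\le W\le1$, and let $c_W=\int_0^\infty W(t)t^{1/2}\,dt>0$. For $\alpha$ as in Theorem \ref{twist}, we have
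\begin{equation}\label{dR}
\int_0^\infty W(t/T)e(\alpha t)\,dR(2t^2)=c_W\frac{A(\alpha)}{\sqrt\alpha}\,T^{3/2}+O(T^{23/16+\eps}),
\end{equation}
because the smooth part of $R$ contributes $O(1)$, by repeated integration by parts.

\begin{theorem}\label{short}
Let $0<c<1/\sqrt2$. For every sufficiently large $X$ and each choice of sign, there are $X\le x<x'\le 2X$ with $x'-x\le X^{17/32}$ such that
\[
\pm\bigl(R(x')-R(x)\bigr)\ge X^{1/4}\exp\Bigl(c\,\frac{\sqrt{\log X}}{\log\log X}\Bigr).
\]
\end{theorem}

\begin{proof}
Choose $0<\delta<\frac1{32}$ with $4\sqrt{1/32-\delta}>c$. Put $y=(\frac1{32}-\delta)\log X$, and take $Q$ and $\vartheta$ as in Lemma \ref{euler}. Then $Q=e^{(1+o(1))y}\le T^{1/16-\delta}$ for large $X$.

Let $\sigma$ be the image of the real signed measure $W(t/T)\,dR(2t^2)$ on the circle $\R/Q\Z$. For $0\le t\le Q$, put $\Psi(t)=\sigma((0,t])$. Theorem \ref{young} gives
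\begin{equation}\label{mass}
\Psi(Q)\ll T^{1+\eps}.
\end{equation}
We test $\sigma$ against the trigonometric polynomial
\[
P(t)=\sum_{\substack{\alpha\in\frac1Q\Z\\0<\alpha\le1}}\alpha^{-1-i\vartheta}e(\alpha t).
\]
The absolute values of its coefficients have sum $O(Q\log Q)$. By \eqref{dR} and Lemma \ref{euler},
\begin{equation}\label{large}
\Bigl|\int P\,d\sigma\Bigr|=T^{3/2}\exp\Bigl((4+o(1))\frac{\sqrt y}{\log y}\Bigr),
\end{equation}
since the error terms in \eqref{dR} contribute $O(QT^{23/16+\eps})=O(T^{3/2})$.

The sequence $(h/Q)^{-i\vartheta}$, $1\le h\le Q$, has total variation $O(\log Q)$. Writing $\|\cdot\|$ for the distance to the nearest integer, partial summation gives
\[
P'(t)\ll(\log Q)\min\bigl(Q,\|t/Q\|^{-1}\bigr),\qquad\text{so}\qquad\int_0^Q|P'(t)|\,dt\ll Q(\log Q)^2 .
\]
On the other hand,
\[
\int P\,d\sigma=P(0)\Psi(Q)-\int_0^Q\Psi(t)P'(t)\,dt .
\]
By \eqref{mass} and \eqref{large}, there is therefore a $t_0\in(0,Q)$ with
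\[
|\Psi(t_0)|\ge\frac{2VT^{3/2}}Q,\qquad\text{where } V=\exp\Bigl((4+o(1))\frac{\sqrt y}{\log y}\Bigr).
\]
By \eqref{mass} again, the arcs $(0,t_0]$ and $(t_0,Q]$ have $\sigma$-measures of opposite signs, each of absolute value at least $VT^{3/2}/Q$. Let $I$ be the arc with the required sign.

The number $\sigma(I)$ is the sum of $\int_JW(t/T)\,dR(2t^2)$ over the $O(T/Q)$ translates $J=I+nQ$ that meet the support of $W(t/T)$. All of these translates lie in $[T,\sqrt2\,T]$. On each $J$, replace $W(t/T)$ by its value at the left endpoint. By \eqref{second}, the total variation of $R$ on $[X,2X]$ is $O(T^{2+\eps})$. So this replacement costs $O(QT^{1+\eps})=o(T^{3/2}/Q)$ in total. Since $0\le W\le1$, some translate $J=(t,t']$ satisfies
\[
\pm\bigl(R(2t'^2)-R(2t^2)\bigr)\gg VT^{1/2}.
\]
Take $x=2t^2$ and $x'=2t'^2$. Then $x'-x\ll QT=o(X^{17/32})$, and the theorem follows from the choice of $y$ and $\delta$.
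\end{proof}

\begin{corollary}\label{omega}
Let $M$ be a smooth correction and let $0<c<1/\sqrt2$. For all sufficiently large $X$,
\[
\sup_{X\le x\le 2X}|R(x)-M(x)|\ge X^{1/4}\exp\Bigl(c\,\frac{\sqrt{\log X}}{\log\log X}\Bigr).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{short} with a slightly larger $c$. For the resulting points we have $M(x')-M(x)\ll X^{17/32-1/3}=o(X^{1/4})$, so $|R-M|$ has the required size at $x$ or at $x'$.
\end{proof}

\begin{corollary}\label{meansquare}
Let $M$ be a smooth correction. For all sufficiently large $X$,
\[
\frac1X\int_X^{2X}|R(x)-M(x)|^2\,dx\gg X^{1/2}(\log X)^4 .
\]
\end{corollary}

\begin{proof}
Put $R_1(t)=R(2t^2)-M(2t^2)$. The total variation of $M$ on $[X,2X]$ is $O(T^{4/3})$, so \eqref{dR} remains true with $dR_1(t)$ in place of $dR(2t^2)$. Take $\alpha=1/k$, where $k\le T^{1/100}$ is odd and squarefree. Integrating by parts and multiplying by $k$, we obtain
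\begin{equation}\label{coeff}
\begin{split}
k^{3/2}|A(1/k)|\,T^{3/2}\ll{}&\Bigl|\int R_1(t)W(t/T)e(t/k)\,dt\Bigr|\\
&+\Bigl|\int R_1(t)W'(t/T)e(t/k)\,dt\Bigr|+kT^{23/16+\eps}.
\end{split}
\end{equation}
By \eqref{minusone} and \eqref{nonneg}, and the standard estimate for logarithmic means of multiplicative functions,
\[
\sumflat_{k\le T^{1/100}}k^3|A(1/k)|^2\gg\sumflat_{k\le T^{1/100}}\frac1k\prod_{p\mid k}\Bigl(2-\frac2p\Bigr)^2\gg(\log T)^4 .
\]

We use the mean value theorem of Montgomery and Vaughan \cite{MV} in its dual form. If the real numbers $\alpha_k$ are separated by at least $\Delta$, and $g\in L^2$ is supported in an interval of length $T$, then
\[
\sum_k\Bigl|\int g(t)e(\alpha_kt)\,dt\Bigr|^2\le(T+\Delta^{-1})\int|g(t)|^2\,dt .
\]
Our frequencies $1/k$ are separated by at least $T^{-1/50}$. Squaring \eqref{coeff} and summing over $k$ therefore gives
\[
T^3(\log T)^4\ll T\int_T^{\sqrt2\,T}|R_1(t)|^2\,dt+T^{23/8+3/100+\eps}.
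\]
The last term is $o(T^3)$, and the substitution $x=2t^2$ completes the proof.
\end{proof}

\end{document}
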